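\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof that Pfister's theorem fails in the Hermitian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} D'Angelo and Lebl proved that every nonzero multiple of $(1+\|z\|^2)^d$ on ${\bf C}^n$ has rank at least $\binom{n+d}{d}$. We give a short proof of this theorem and of its real-analytic version. A multiple of smaller rank would satisfy a linear differential equation of order at most $d$, and the product rule shows that it cannot.

\medskip

\noindent
{\bf AMS Classification Numbers}: 12D15, 14P05, 15B57, 32V15.
\end{abstract}

\maketitle

\section{Introduction}

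A non-negative polynomial on ${\bf R}^n$ is a sum of squares of rational functions, by a theorem of Artin [A], and Pfister [Pf] showed that $2^n$ squares suffice whatever the degree. D'Angelo and Lebl [DL] discovered that no such bound exists for Hermitian squares. The purpose of this note is to give a simpler proof of their theorem.

The {\it rank} ${\bf r}(g)$ of a polynomial or power series $g(z,\overline z)=\sum c_{\alpha,\beta}z^\alpha\overline z^\beta$ is the rank of the matrix $(c_{\alpha,\beta})$. We replace $\overline z$ by an independent variable $w$ when convenient. For a polynomial $g$, factoring the matrix shows that ${\bf r}(g)$ is the least $k$ for which there are polynomials $f_j$ and $h_j$ with
$$ g(z,w)=\sum_{j=1}^k f_j(z)h_j(w). \eqno (1) $$
In particular, a sum of $k$ Hermitian squares $|p_j(z)|^2$ has rank at most $k$. The failure of Pfister's bound, Corollary 1.1, is therefore the case $n=1$ of Theorem 1.1. Both statements are from [DL]. As usual $\|z\|^2=|z_1|^2+\cdots+|z_n|^2$.

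\begin{corollary} Let $p_1,\dots,p_k$ be polynomials in one complex variable, not all zero. If $(1+|z|^2)^d$ divides $\sum_j|p_j(z)|^2$, then $k\ge d+1$. This bound is attained. \end{corollary}

\begin{theorem} Let $g(z,\overline z)$ be a nonzero polynomial on ${\bf C}^n$ that is divisible by $(1+\|z\|^2)^d$. Then ${\bf r}(g)\ge\binom{n+d}{d}$. Equality holds for $g=(1+\|z\|^2)^d$. \end{theorem}

The paper [DL] also treats real-analytic multiples of $\|z\|^{2d}$, and we recover that result in Theorem 2.1. Its case $d=1$ is Huang's lemma [H], which was later refined by Xiao [X] and Gao [G].

The proof in [DL] has two stages. The first counts monomials when the matrix is diagonal, by induction on the dimension. The second uses a monomial order to reduce to an extremal diagonal of the matrix. Another proof is contained in the work of Al Helal and Lebl [AL]. They establish a more general theorem, which we do not reprove, for powers of any polynomial of bidegree at most $(1,1)$. They move to a point of the complexified zero set where the multiplier does not vanish, put the polynomial in a normal form there, and bound the rank by means of a weighted initial form.

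The proof below needs no diagonal case, monomial order, special point, or normal form, and it computes the rank of no auxiliary matrix. The number $\binom{n+d}{d}$ enters as the number of partial derivatives of order at most $d$. Fewer functions than that always satisfy a common linear differential equation of order at most $d$. We apply this equation to (1), after homogenizing in $w$, and look at one term.

The ingredients are classical. Finding a differential equation for finitely many given functions is the idea behind the Wronskian. The computation (3) is the one that gives uniqueness in the non-characteristic analytic Cauchy problem. Differentiation is also used in [DL], to prove that a nonzero multiple of $(1+x)^d$ has at least $d+1$ terms, a fact that goes back to Haj\'os [Ha]. Like [AL], we work with the exact power that divides the given function.

\section{Proof of Theorem 1.1}

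Let $z=(z_1,\dots,z_n)$, $w=(w_1,\dots,w_n)$, and $t$ be independent variables. Write $z\cdot w=\sum_i z_iw_i$ and $\partial_i=\partial/\partial z_i$, with $w$ and $t$ held fixed. All the work is in the following proposition.

\begin{proposition} Put $u=t+z\cdot w$. Let $f_j$ and $h_j$ be polynomials, and suppose that
$$ G=\sum_{j=1}^k f_j(z)h_j(w,t) $$
is nonzero and divisible by $u^d$. Then $k\ge\binom{n+d}{d}$. \end{proposition}

\begin{proof} Suppose that $k<\binom{n+d}{d}$. The linear system
$$ \sum_{|\alpha|\le d}a_\alpha\,\partial^\alpha f_j=0 \qquad (1\le j\le k) $$
has more unknowns $a_\alpha$ than equations, so it has a nonzero solution in the field ${\bf C}(z)$. Clear denominators to make the $a_\alpha$ polynomials. The operator $D=\sum a_\alpha(z)\partial^\alpha$ annihilates each $f_j$, and hence $DG=0$. Let $e\le d$ be the order of $D$, so that
$$ \sigma(z,w)=\sum_{|\alpha|=e}a_\alpha(z)w^\alpha $$
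is a nonzero polynomial.

Let $O(u^l)$ stand for a polynomial divisible by $u^l$. Expanding $G$ in powers of $u$, by means of $t=u-z\cdot w$, gives
$$ G=q(z,w)\,u^m+O(u^{m+1}), \qquad q\ne0,\quad m\ge d. \eqno (2) $$
Since $\partial_iu=w_i$, the product rule shows that, for $l\ge1$, the derivative $\partial_i$ sends $Au^l+O(u^{l+1})$ to $l\,w_iAu^{l-1}+O(u^l)$. Apply this rule repeatedly to (2). The terms of $D$ of order less than $e$ contribute only $O(u^{m-e+1})$, and so
$$ 0=DG=m(m-1)\cdots(m-e+1)\,\sigma(z,w)\,q(z,w)\,u^{m-e}+O(u^{m-e+1}). \eqno (3) $$
The numerical factor, which we read as $1$ when $e=0$, is nonzero because $m\ge e$. Dividing by $u^{m-e}$ and setting $t=-z\cdot w$ yields $\sigma q=0$. This is impossible, as $\sigma$ and $q$ are nonzero polynomials. \end{proof}

\begin{proof}[Proof of Theorem 1.1] Write $g(z,w)=(1+z\cdot w)^d s(z,w)$, and choose a decomposition (1) with $k={\bf r}(g)$. For $N$ large enough to clear all denominators,
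$$ \sum_{j=1}^k f_j(z)\,t^Nh_j(w/t)=(t+z\cdot w)^d\,t^{N-d}s(z,w/t). $$
This polynomial is nonzero, since it equals $g$ when $t=1$. Proposition 2.1 gives $k\ge\binom{n+d}{d}$.

For equality, the multinomial theorem writes $(1+\|z\|^2)^d$ as a combination, with positive coefficients, of the $\binom{n+d}{d}$ squares $|z^\alpha|^2$ with $|\alpha|\le d$. \end{proof}

The real-analytic theorem of [DL] follows just as quickly. We state it in dimension $n+1$, where $n\ge0$, to keep the same binomial coefficient.

\begin{theorem} Let $S(Z,\overline Z)$ be a nonzero germ of a real-analytic function at the origin in ${\bf C}^{n+1}$, and put $R=\|Z\|^{2d}S$. Then ${\bf r}(R)\ge\binom{n+d}{d}$. Equality holds for $S=1$. \end{theorem}

\begin{proof} Let $S_{a,b}$ be the part of the series $S(Z,W)$ of degree $a$ in $Z$ and degree $b$ in $W$, and choose $a,b$ with $S_{a,b}\ne0$. The polynomial $P=(Z\cdot W)^dS_{a,b}$ is the part of $R$ of degrees $a+d$ and $b+d$. Its matrix is thus a submatrix of the matrix of $R$, and ${\bf r}(P)\le{\bf r}(R)$.

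Decompose $P$ as in (1) with ${\bf r}(P)$ terms, and substitute $Z=(z,1)$ and $W=(w,t)$. The result is nonzero because $P$ is homogeneous in $Z$, and $Z\cdot W$ becomes $t+z\cdot w$. Proposition 2.1 gives ${\bf r}(P)\ge\binom{n+d}{d}$. Equality for $S=1$ comes from the multinomial theorem as before. \end{proof}

\begin{remark} The proof of Proposition 2.1 is valid over any field of characteristic zero, and Theorem 2.1 holds for formal power series with the same proof. The characteristic matters only for the numerical factor in (3). It does matter there: in characteristic $p$, the polynomial $(1+z\cdot w)^p=1+\sum_i z_i^pw_i^p$ has rank only $n+1$. \end{remark}

\section{Bibliography}

\medskip

[AL] Al Helal, A. and Lebl, J., Hermitian rank in ideal powers, arXiv:2503.05976.

\medskip

[A] Artin, E., \"Uber die Zerlegung definiter Funktionen in Quadrate, {\it Abh.\ Math.\ Sem.\ Univ.\ Hamburg} 5 (1927), 100--115.

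\medskip

[DL] D'Angelo, J. P. and Lebl, J., Pfister's theorem fails in the Hermitian case, {\it Proc.\ Amer.\ Math.\ Soc.} 140 (2012), 1151--1157, arXiv:1010.3215.

\medskip

[G] Gao, Y., Hermitian rank and rigidity of holomorphic mappings, arXiv:2402.07126.

\medskip

[Ha] Haj\'os, G., Solution to Problem 41 (in Hungarian), {\it Mat.\ Lapok} 4 (1953), 40--41.

\medskip

[H] Huang, X., On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions, {\it J. Diff.\ Geometry} 51 (1999), 13--33.

\medskip

[Pf] Pfister, A., Zur Darstellung definiter Funktionen als Summe von Quadraten, {\it Invent.\ Math.} 4 (1967), 229--237.

\medskip

[X] Xiao, M., A theorem on Hermitian rank and mapping problems, {\it Math.\ Res.\ Lett.} 30 (2023).

\end{document}
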